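\documentclass[11pt]{article}
\usepackage[margin=1in,a4paper]{geometry}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\usepackage[parfill]{parskip}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\renewcommand{\P}{\mathsf P}
\newcommand{\E}{\mathsf E}
\newcommand{\D}{\,\mathrm d}
\newcommand{\Var}{\operatorname{Var}}

\begin{document}
\title{Two-Point Concentration for Biased PATRICIA Tries and Digital Search Trees via Fragmentations and Poisson Approximation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
As in the treatment of beta-splitting trees by Chorbadzhiyska, Minchev and Savov, we realise PATRICIA tries and digital search trees inside an infinite fragmentation and read their height from a Poisson count of exceptional fragments. The trees are built from $n$ strings whose letters are independent, with probabilities $p>q=1-p$.

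We prove that the height is concentrated on two consecutive integers. It equals $\lfloor\theta_n+o(1)\rfloor$ with high probability, where
\[
\theta_n=\log_{1/p}n+\frac12\log_{p/q}\frac{\log n}{\log\log n}-\sigma\log_{1/p}\log\log n+C(p,\sigma)+o(1).
\]
Here $\sigma=0$ for PATRICIA tries, $\sigma=1$ for digital search trees, and the constant is explicit. We also find the probabilities of the two values, the mean and variance up to $o(1)$, and a Gumbel law for the time at which a given height is reached.

Finally, we prove two-point concentration for the fill-up level. For PATRICIA tries, these results determine the extremes in the asymmetric R\'enyi problem, where Drmota, Magner and Szpankowski had located the height within $o(\log\log n)$. For digital search trees, they give the longest phrase of the Lempel--Ziv parsing of a biased source.
\end{abstract}

\tableofcontents

\section{Introduction}

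PATRICIA tries \cite{Mor} and digital search trees \cite{CE} are standard structures for storing binary strings, and their height is the worst-case cost of a search. The first also describes R\'enyi's problem of identifying $n$ objects by random yes--no questions when inconclusive answers are discarded \cite{Ren,PR,DMS}. The second is the tree of phrases of the Lempel--Ziv compression scheme LZ78 \cite{AS,JS}.

Fix $p\in(1/2,1)$ and put $q=1-p$. Let $X_1,X_2,\ldots$ be independent infinite strings, whose letters are independent and equal $0$ with probability $p$ and $1$ with probability $q$. The two trees on $X_1,\ldots,X_n$ are built as follows.
\begin{itemize}
\item \emph{PATRICIA trie.} Split the strings into two groups at the first position where they do not all agree. Repeat within each group until only single strings, the leaves, remain.
\item \emph{Digital search tree} (DST). Insert the strings in order. Each occupies its shortest prefix that is still unoccupied, so $X_1$ occupies the empty word.
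\end{itemize}
We study the largest depth $H_n$ in the tree and the fill-up level $F_n$, at which the tree stops being complete.

Pittel \cite{Pit} proved that $H_n\sim\log_{1/p}n$ and $F_n\sim\log_{1/q}n$ in both models. Much more is known in the unbiased case $p=1/2$. There the height has a second term $\sqrt{2\log_2n}$; see Pittel and Rubin \cite{PR} and Devroye \cite{Dev} for PATRICIA tries, and Aldous and Shields \cite{AS} for DSTs. Knessl and Szpankowski \cite{KS00,KS02} predicted by matched asymptotics that the height takes only one or two values. For the unbiased DST, Drmota \cite{Drm} proved that the variance is bounded, and Drmota, Fuchs, Hwang and Neininger \cite{DFHN} proved two-point concentration of the height and the fill-up level. Dyszewski, Gantert, Johnston, Prochno and Schmid \cite{DGJPS} obtained results of the same kind for fragmentations into equal pieces.

The biased case has a different second term. The closest result to ours is that of Drmota, Magner and Szpankowski \cite{DMS}. By a Mellin analysis of the profile, they proved that for PATRICIA tries, with high probability,
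\begin{equation}\label{eq:DMS}
\begin{split}
H_n&=\log_{1/p}n+\tfrac12\log_{p/q}\log n+o(\log\log n),\\
F_n&=\log_{1/q}n-\log_{1/q}\log\log n+o(\log\log\log n).
\end{split}
\end{equation}
For biased DSTs the expected profile was analysed in \cite{DS}, but we know of no proof of the analogue of \eqref{eq:DMS}. These results leave open whether the extremes of the biased trees are concentrated on boundedly many values, and where those values lie. We answer both questions, for both trees and every $p\ne1/2$.

Our use of Poisson approximation parallels the work of Chorbadzhiyska, Minchev and Savov \cite{CMS} on beta-splitting trees. They view the finite tree as a sample from an infinite fragmentation and compute expectations through a tagged fragment. They then obtain the maximum continuous-time height from a Poisson approximation for the number of unseparated pairs. The maximum discrete height is not treated there; for critical beta-splitting, its first order was later found by Ma \cite{Ma}.

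Let us outline our method; see Section~\ref{sec:frame} for details. Both trees come from the fragmentation in which each piece breaks in proportions $p$ and $q$. We stop it shortly before the target depth $k$ and count the fragments whose subtree reaches that depth. The rare object is now a long chain of splits, and its probability is the main thing to compute. We show that it is asymptotically a constant multiple of the probability of a single chain along the letter $0$. A fragment whose word contains $b$ ones is less likely to carry such a chain, but there are about $k^b/b!$ such fragments. The two effects balance at $b$ of order $\log\log n$, and the factor $b!$ produces a term of order $\log\log\log n$ in the height.

\section{Results}\label{sec:results}

We use the following conventions.
\begin{itemize}
\item For the PATRICIA trie, $H_n$ and $F_n$ are the largest and smallest depth of a leaf.
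\item For the DST, $H_n$ is the largest length of an occupied word and $F_n$ the smallest length of an unoccupied word.
\end{itemize}
Other usual definitions differ from these by one. Logarithms without a base are natural, and unspecified constants $c,C>0$ may depend on $p$. Put
\[
a=\log\frac1p,\qquad d=\log\frac pq,\qquad \kappa=\frac da,\qquad \rho=\frac qp=p^{\kappa},\qquad g(z)=1-e^{-z}.
\]
The model enters through a distribution function $\Psi$ and three constants. For the PATRICIA trie,
\begin{equation}\label{eq:dataP}
\Psi(\varepsilon)=g(\varepsilon)\prod_{i\ge1}g(qp^{-i}\varepsilon),\qquad
A=\frac{\prod_{i\ge1}(1+\rho^i)}{\prod_{i\ge2}(1-p^i-q^i)},\qquad \sigma=0,\qquad\gamma=\frac{3a}2+d.
\end{equation}
For the DST, let $S=\sum_{i\ge0}p^iE_i$, where the $E_i$ are independent standard exponential variables, and put
\begin{equation}\label{eq:dataD}
\Psi(\varepsilon)=\P(S\le\varepsilon),\qquad A=\prod_{i\ge1}(1+\rho^i),\qquad\sigma=1,\qquad\gamma=\frac a2-1.
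\end{equation}
Unless one model is named, each statement below holds for both.

\subsection{The height}

For $k\ge1$ and $x>0$, define
\begin{equation}\label{eq:Lambda}
\Lambda_k(x)=A\sum_{b\ge0}\frac{k^b}{b!}\,\Psi(xp^k\rho^b).
\end{equation}
This function of $x$ is continuous and increases strictly from $0$ to $Ae^k$.

\begin{theorem}[Law of the height]\label{thm:law}
As $k\to\infty$,
\[
\sup_{n\ge1}\bigl|\P(H_n<k)-e^{-\Lambda_k(n)}\bigr|\longrightarrow0.
\]
\end{theorem}

To locate the transition, write $L=\log_{1/p}n$ and $\delta_n=(\log\log n)^{-1/2}$, and set
\begin{equation}\label{eq:theta}
\theta_n=L+\frac1{2d}\log\frac{2ed^2L}{a\log L}-\frac\sigma a\log\frac{\log L}{d}-\frac\gamma a.
\end{equation}

\begin{theorem}[Two-point concentration of the height]\label{thm:two}
As $n\to\infty$,
\[
\P\bigl(\lfloor\theta_n-\delta_n\rfloor\le H_n\le\lfloor\theta_n+\delta_n\rfloor\bigr)\longrightarrow1.
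\]
Moreover, every moment of $|H_n-\theta_n|$ is bounded as $n\to\infty$.
\end{theorem}

Thus the height takes a single value with high probability unless $\theta_n$ is close to an integer. The next corollary describes the passage from one value to the next, and shows that two values are needed.

\begin{corollary}[Gumbel law and moments]\label{cor:gumbel}
Let $\tau_k=\min\{n:H_n\ge k\}$, and let $x_k$ solve $\Lambda_k(x_k)=1$. For every real $z$,
\begin{equation}\label{eq:gumbel}
\P\left(\frac{\log k}{d}\Bigl(\frac{\tau_k}{x_k}-1\Bigr)>z\right)\longrightarrow\exp(-e^z),\qquad\text{as }k\to\infty.
\end{equation}
If $k_n=\lfloor\theta_n+1/2\rfloor$ and $\pi_n=\exp(-\Lambda_{k_n}(n))$, then
\begin{equation}\label{eq:moments}
\E H_n=k_n-\pi_n+o(1),\qquad\text{and}\qquad\Var H_n=\pi_n(1-\pi_n)+o(1).
\end{equation}
The set of limit points of $\Var H_n$ is $[0,1/4]$.
\end{corollary}

Recall that LZ78 cuts a text into phrases, each being the shortest nonempty prefix of the remaining text that is not an earlier phrase.

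\begin{corollary}[Longest Lempel--Ziv phrase]\label{cor:LZ}
Let $Y_M$ be the length of the longest phrase in the first $M$ letters of $X_1$. Put $\mathfrak h=-p\log p-q\log q$ and $n=\lfloor\mathfrak hM/\log M\rfloor$, and let $\theta_n$ be the centring for the DST. For every $\delta>0$,
\[
\P\bigl(\lfloor\theta_n-\delta\rfloor\le Y_M\le\lfloor\theta_n+\delta\rfloor\bigr)\longrightarrow1,\qquad\text{as }M\to\infty.
\]
\end{corollary}

\begin{remark}
The two heights agree in the terms displayed in \eqref{eq:DMS} and differ in the next one: the PATRICIA trie is taller by $\log_{1/p}\log\log n+O(1)$. Our estimates are for fixed $p$ and are not uniform as $p\downarrow1/2$.
\end{remark}

\subsection{The fill-up level}

Put
\[
z_*=\max_{b\in\{1,2,\ldots\}}b\rho^b,\qquad\text{and}\qquad\vartheta_n=\log_{1/q}n-\log_{1/q}(z_*\log\log n).
\]

\begin{theorem}[Two-point concentration of the fill-up level]\label{thm:fill}
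As $n\to\infty$,
\[
\P\bigl(\lceil\vartheta_n-\delta_n\rceil\le F_n\le\lceil\vartheta_n+\delta_n\rceil\bigr)\longrightarrow1.
\]
\end{theorem}

\section{Framework}\label{sec:frame}

\subsection{The underlying fragmentation}

For a finite word $w$ of length $|w|$ with $b(w)$ ones, let
\[
m_w=p^{|w|}\rho^{b(w)}
\]
be the probability that a string begins with $w$. We regard $w$ as a fragment of mass $m_w$ that breaks into $w0$ and $w1$. If each fragment breaks at rate one, this is the homogeneous fragmentation whose dislocation measure is the point mass at $p$; see \cite[Chapter~3]{Ber}. The strings $X_i$ form its paintbox sample.

Call $w$ \emph{branching} if both $w0$ and $w1$ are prefixes of sampled strings. The depth of a string in the PATRICIA trie is its number of branching prefixes. So the trie is the genealogical tree of the sample, just as the beta-splitting tree is in \cite{CMS}.

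Let the strings arrive at the times of a Poisson process $N$ of rate one, and write $H(x)=H_{N(x)}$, with $H_0=-\infty$. In both models $H_n$ is nondecreasing in $n$. Put
\[
T_j(x)=\P(H(x)\ge j),\qquad\text{for }j\ge0.
\]
In the DST, once the parent of $w$ is occupied, $w$ waits for the next string with prefix $w$. By the thinning and memoryless properties, we may therefore take independent standard exponential variables $(E_v)$ such that
\begin{equation}\label{eq:fpp}
w\text{ is occupied at time }\sum_{v\preceq w}\frac{E_v}{m_v},
\end{equation}
where $v\preceq w$ means that $v$ is a prefix of $w$. This is the biased form of the representation in \cite{AS}. The occupied words are the broken fragments when a fragment of mass $m$ breaks at rate $m$.

We attach a height $H_w(x)$ to each fragment. For the PATRICIA trie, it is the height of the trie on the strings with prefix $w$ that have arrived by time $x$. For the DST, it is the largest $|u|$ such that $\sum_{w\preceq v\preceq wu}E_v/m_v\le x$. In both cases the following hold for all $h,j\ge1$.
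\begin{itemize}
\item[(F1)] The variables $H_w(x)$, $|w|=h$, are independent, and $\P(H_w(x)\ge j)=T_j(xm_w)$.
\item[(F2)] If $H(x)\ge h+j$, then $H_w(x)\ge j$ for some word $w$ of length $h$.
\end{itemize}

\subsection{The tagged fragment and the heaviest path}

After $h$ dislocations, the fragment containing $X_1$ has mass $M_h=p^h\rho^B$, where $B$ is binomial with parameters $h$ and $q$. It is a size-biased fragment, so for $f\ge0$,
\begin{equation}\label{eq:tagged}
\sum_{|w|=h}f(m_w)=\E\frac{f(M_h)}{M_h}=\sum_{b=0}^h\binom hb f(p^h\rho^b).
\end{equation}

We shall compare $T_j$ with the probability $Q_j$ that depth $j$ is reached along the heaviest path $00\ldots0$. Namely,
\begin{equation}\label{eq:Q}
Q_j(y)=g(yp^j)\prod_{i=0}^{j-1}g(yqp^i)\quad\text{(PATRICIA)},\qquad
Q_j(y)=\P\Bigl(\sum_{i=0}^j\frac{E_i}{p^i}\le y\Bigr)\quad\text{(DST)}.
\end{equation}
The first expression is the probability that $0^j$ and all the words $0^i1$, $i<j$, are prefixes of strings present at time $y$. Directly from the definitions, in both models,
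\begin{equation}\label{eq:Qbasic}
\Psi(yp^j)\le Q_j(y)\le yp^j.
\end{equation}
The behaviour of $\Psi$ near zero is given by the next lemma, proved in Appendix~\ref{app}. Expansions of this type go back to de Bruijn \cite{dB}.

\begin{lemma}[Lower tail of $\Psi$]\label{lem:Psi}
As $J\to\infty$ through real values,
\begin{equation}\label{eq:Psi}
-\log\Psi(p^J)=\frac a2J^2+\sigma J\log J+\gamma J+O(\log^2J),
\end{equation}
and, uniformly for $|u|\le1$,
\begin{equation}\label{eq:elastic}
\log\frac{\Psi(p^Je^u)}{\Psi(p^J)}=(1+o(1))\,uJ.
\end{equation}
\end{lemma}

\subsection{The critical window}

For a large target depth $k$, put
\begin{equation}\label{eq:star}
\ell=\log k,\qquad J_*=\frac\ell d,\qquad b_*=\frac{J_*}{2\kappa},\qquad
t_k=-\frac1{2d}\log\frac{b_*}e-\frac{\sigma\log J_*+\gamma}a.
\end{equation}
We parametrise $x>0$ by the real number $t$ for which
\begin{equation}\label{eq:param}
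xp^k=p^{J_*/2+t},\qquad\text{and write}\qquad J_b=\frac{J_*}2+t+\kappa b,
\end{equation}
so that $xp^k\rho^b=p^{J_b}$. We say that $x$ is \emph{in the window} if $|t|\le D\sqrt\ell$. Here $D\ge2$ is an arbitrary fixed constant, on which the error terms may depend.

\begin{proposition}[Size of $\Lambda_k$]\label{prop:Lambda}
As $k\to\infty$, uniformly for $x$ in the window and $|u|\le D/\ell$,
\begin{align}
\log\Lambda_k(x)&=aJ_*(t_k-t)+O\bigl((|t|+\log\ell)\log\ell\bigr),\label{eq:size}\\
\Lambda_k(xe^u)&=(1+o(1))\,e^{uJ_*}\Lambda_k(x).\label{eq:local}
\end{align}
\end{proposition}

The proof, in Section~\ref{sec:analysis}, uses only Lemma~\ref{lem:Psi}. Since $t_k=O(\log\ell)$, we have $\Lambda_k(x)\ge\exp(-C\ell^{3/2})$ throughout the window. Also, $\Lambda_k(x)$ tends to $0$ if $t=\sqrt\ell+O(1)$, and to $\infty$ if $t=-\sqrt\ell+O(1)$.

\section{Probabilistic arguments}

We first estimate the probability that a single fragment carries an unusually tall subtree. We then sum over fragments to prove Theorem~\ref{thm:law}, and end with the fill-up level.

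\subsection{Tall subtrees}

\begin{lemma}[Cost of reducing the mass]\label{lem:scale}
Let $j,J\ge0$ be integers, $0<y\le p^{J-j}$ and $0<\eta\le1$. Then
\[
Q_j(\eta y)\le e^{1/q}\,\eta^{\min(j,J)+1}\,Q_j(y).
\]
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:scale}]
Let $I$ be the set of integers $i$ with $\max(0,j-J)\le i\le j$. It has $\min(j,J)+1$ elements, and $\sum_{i\in I}yp^i\le1/q$.

For the PATRICIA trie, $Q_j(y)=\prod_{i=0}^jg(z_i)$ with $z_i\le yp^i$. For $i\in I$ use $g(\eta z)\le\eta z\le\eta e^zg(z)$, and for the other indices use $g(\eta z)\le g(z)$.

For the DST,
\[
Q_j(\eta y)\le\P\Bigl(\sum_{i\in I}\frac{E_i}{\eta p^i}+\sum_{i\notin I}\frac{E_i}{p^i}\le y\Bigr).
\]
On $[0,y]$, the density of $E_i/(\eta p^i)$ is at most $\eta e^{yp^i}$ times that of $E_i/p^i$. Multiplying these bounds over $i\in I$ gives the claim.
\end{proof}

The next lemma says that all paths other than the heaviest one contribute only a constant factor. Put $\omega=\max(p,\rho)<1$.

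\begin{lemma}[Reduction to the heaviest path]\label{lem:ratio}
Let the integers $j$ and $J$ tend to infinity with $j\omega^J\to0$. Then
\[
\sup_{0<y\le p^{J-j}}\left|\frac{T_j(y)}{Q_j(y)}-A\right|\longrightarrow0.
\]
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:ratio}]
We start with a fixed depth $K\ge1$. Reaching it requires $K+1$ strings. Hence, with $\chi_m=\P(H_m=m-1)$,
\[
T_K(y)\sim\frac{\chi_{K+1}}{(K+1)!}\,y^{K+1},\qquad\text{as }y\downarrow0.
\]
For the DST, the $K+1$ strings must occupy the successive prefixes of one word, so
\[
\chi_{K+1}=\sum_{|w|=K}\prod_{v\preceq w}m_v=\prod_{i=1}^K(p^i+q^i),
\qquad\text{while}\qquad Q_K(y)\sim\frac{p^{K(K+1)/2}}{(K+1)!}\,y^{K+1}.
\]
For the PATRICIA trie, every split must separate a single string. Thus $\chi_2=1$,
\[
\chi_m=\frac{m(qp^{m-1}+pq^{m-1})}{1-p^m-q^m}\,\chi_{m-1}\quad\text{for }m\ge3,
\qquad\text{while}\qquad Q_K(y)\sim q^Kp^{K(K+1)/2}y^{K+1}.
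\]
Using $2pq=1-p^2-q^2$, we find that $T_K(y)/Q_K(y)\to A_K$ as $y\downarrow0$, where
\[
A_K=\prod_{i=1}^K(1+\rho^i)\quad\text{(DST)},\qquad
A_K=\frac{\prod_{i=1}^{K-1}(1+\rho^i)}{\prod_{i=2}^{K+1}(1-p^i-q^i)}\quad\text{(PATRICIA)}.
\]
In both cases $A_K\to A$ as $K\to\infty$.

For given $J$, let $l_i$ and $u_i$ be the infimum and supremum of $T_i/Q_i$ on $(0,p^{J-i}]$. They are finite by the above, and $l_K,u_K\to A_K$ as $J\to\infty$ with $K$ fixed. We claim that, for all sufficiently large $i$ and $J$,
\begin{equation}\label{eq:step}
l_i\ge l_{i-1},\qquad\text{and}\qquad u_i\le\bigl(1+C\omega^{\min(i,J)}\bigr)u_{i-1}.
\end{equation}
Let $y\le p^{J-i}$. For the PATRICIA trie, distinguish whether or not the empty word is branching. This gives
\[
g(qy)T_{i-1}(py)\le T_i(y)\le g(qy)T_{i-1}(py)+g(py)T_{i-1}(qy)+T_i(py)+T_i(qy).
\]
Since $Q_i(y)=g(qy)Q_{i-1}(py)$, the lower bound gives $l_i\ge l_{i-1}$. In the upper bound use $g(py)\le g(qy)/\rho$, and apply Lemma~\ref{lem:scale} to $Q_{i-1}(\rho\cdot py)$, $Q_i(py)$ and $Q_i(qy)$. We obtain
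\[
u_i\le\bigl(1+e^{1/q}\rho^{\min(i-1,J)}\bigr)u_{i-1}+2e^{1/q}p^{\min(i,J)}u_i,
\]
which implies \eqref{eq:step}.

For the DST, conditioning on the occupation time of the root gives
\[
\int_0^ye^{s-y}T_{i-1}(ps)\D s\le T_i(y)\le\int_0^ye^{s-y}\bigl[T_{i-1}(ps)+T_{i-1}(qs)\bigr]\D s,
\]
and $Q_i(y)=\int_0^ye^{s-y}Q_{i-1}(ps)\D s$. Now \eqref{eq:step} follows from Lemma~\ref{lem:scale} applied to $Q_{i-1}(\rho\cdot ps)$.

Iterating \eqref{eq:step} from a large fixed $K$ yields
\[
l_K\le l_j\le u_j\le u_K\exp\bigl(C\omega^K+Cj\omega^J\bigr).
\]
Let first $j,J\to\infty$ as in the statement, and then $K\to\infty$.
\end{proof}

\subsection{Poisson approximation}

For the target depth $k$, we stop the fragmentation at generation $h$, where
\[
j=\lfloor\ell^3\rfloor,\qquad\text{and}\qquad h=k-j.
\]
A word $w$ of length $h$ is called \emph{good} if $b(w)\le\ell^2$.

\begin{lemma}[Expected number of tall fragments]\label{lem:mean}
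As $k\to\infty$, uniformly for $x$ in the window,
\[
\sum_{|w|=h}T_j(xm_w)\sim\sum_{w\text{ good}}T_j(xm_w)\sim\Lambda_k(x),
\qquad\text{and}\qquad\max_{|w|=h}T_j(xm_w)\longrightarrow0.
\]
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:mean}]
Put $y_b=xp^h\rho^b=p^{J_b-j}$. We have $J_b\ge J_0\sim\ell/(2d)$, so Lemma~\ref{lem:ratio} applies with $J=\lfloor J_0\rfloor$. It gives
\begin{equation}\label{eq:TQ}
T_j(y_b)=(A+o(1))Q_j(y_b),\qquad\text{uniformly in }b\ge0.
\end{equation}
By \eqref{eq:Qbasic}, $Q_j(y_b)\le p^{J_0}\to0$, which proves the last assertion. By \eqref{eq:tagged}, it remains to compare $\sum_b\binom hbQ_j(y_b)$ with $\Lambda_k(x)/A$.

Suppose first that $b>\ell^2$, and let $b'=\lfloor b/2\rfloor$. Apply Lemma~\ref{lem:scale} with $y=y_{b'}$, $\eta=\rho^{b-b'}$ and $J=\lfloor\kappa b'\rfloor$. Since $\min(j,J)\ge c\ell^2$, we get $Q_j(y_b)\le\exp(-cb\ell^2)$. Hence
\[
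\sum_{b>\ell^2}k^bQ_j(y_b)\le\exp(-c\ell^4)=o(\Lambda_k(x)).
\]
By \eqref{eq:Qbasic}, the terms with $b>\ell^2$ in \eqref{eq:Lambda} are negligible as well.

Now let $b\le\ell^2$. Uniformly in this range,
\[
\binom hb\sim\frac{k^b}{b!},\qquad J_b=O(\ell^2),\qquad y_b\ge\exp(c\ell^3).
\]
We finish by showing that $Q_j(y_b)\sim\Psi(p^{J_b})$. For the PATRICIA trie,
\[
\frac{\Psi(p^{J_b})}{Q_j(y_b)}=\prod_{i\ge1}g(qp^{-i}y_b)\longrightarrow1.
\]
For the DST, split $S$ into its first $j+1$ terms and an independent copy of $p^{j+1}S$. This gives
\[
\Psi(p^{J_b})\le Q_j(y_b)\le\frac{\Psi\bigl(p^{J_b}(1+1/k)\bigr)}{\P(pS\le y_b/k)}.
\]
The denominator tends to one, and the numerator is asymptotic to $\Psi(p^{J_b})$ by \eqref{eq:elastic}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:law}]
Let $x$ be in the window. By (F1) and (F2),
\begin{equation}\label{eq:lower}
\P(H(x)<k)\ge\prod_{|w|=h}\bigl(1-T_j(xm_w)\bigr).
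\end{equation}
For a bound in the other direction, we check that good fragments lose nothing above generation $h$. Let $\mathcal V$ be the set of words of length at most $h$ with at most $\ell^2+1$ ones. For large $k$,
\[
\#\mathcal V\le k^{\ell^2+3},\qquad\text{and}\qquad xm_v\ge\exp(c\ell^3)\ge k^3\quad\text{for }v\in\mathcal V.
\]
Put $x'=x(1-1/k)$. For the PATRICIA trie, let $\Omega$ be the event that every $v\in\mathcal V$ is a prefix of a string present at time $x'$. For the DST, let $\Omega$ be the event that $E_v\le k$ for every $v\in\mathcal V$. In both cases $\P(\Omega^c)\le k^{\ell^2+3}e^{-k}$.

Let $w$ be good and suppose that $\Omega$ occurs. In the PATRICIA trie, all $h$ proper prefixes of $w$ are then branching. In the DST, by \eqref{eq:fpp}, the parent of $w$ is occupied by time $hk\cdot x/k^3\le x/k$. In either case, $H_w(x')\ge j$ implies $H(x)\ge k$. Therefore
\begin{equation}\label{eq:upper}
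\P(H(x)<k)\le\prod_{w\text{ good}}\bigl(1-T_j(x'm_w)\bigr)+O(e^{-k/2}).
\end{equation}
By Lemma~\ref{lem:mean} and \eqref{eq:local}, the products in \eqref{eq:lower} and \eqref{eq:upper} are both of the form $\exp(-(1+o(1))\Lambda_k(x))$.

Next let $n$ be an integer in the window. It is exponentially large in $k$, so Chebyshev's inequality shows that
\[
N\bigl(n(1-1/k)\bigr)\le n\le N\bigl(n(1+1/k)\bigr)
\]
outside an event of probability $O(e^{-ck})$. Monotonicity of the height and \eqref{eq:local} now give, uniformly in the window,
\begin{equation}\label{eq:quant}
\P(H_n<k)=\exp\bigl(-(1+o(1))\Lambda_k(n)\bigr)+O(e^{-ck}).
\end{equation}
This proves the theorem for $n$ in the window. The window contains integers at which $\Lambda_k$ tends to $0$ and integers at which it tends to $\infty$. Since $\P(H_n<k)$ and $e^{-\Lambda_k(n)}$ are both nonincreasing in $n$ and lie in $[0,1]$, the convergence extends to all $n$.
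\end{proof}

\subsection{The fill-up level}

\begin{proof}[Proof of Theorem~\ref{thm:fill}]
Let $k=\vartheta_n+O(1)$ be an integer, so that $\ell=\log k=\log\log n+O(1)$. Put $x^\pm=n(1\pm1/k)$. With probability tending to one, $N(x^-)\le n\le N(x^+)$, and we work on this event. A word $w$ of length $k$ with $b$ zeros satisfies
\[
x^\pm m_w=z^\pm\rho^{-b}\ell,\qquad\text{where}\qquad z^\pm=z_*q^{k-\vartheta_n}\bigl(1+O(1/\ell)\bigr).
\]
Note that $z^\pm$ stay bounded away from $0$ and $\infty$, and that $\delta_n\ell\sim\sqrt\ell$.

For the lower bound, take $k=\lceil\vartheta_n-\delta_n\rceil-1$, so that $z^-\ge z_*+c\delta_n$. If $F_n\le k$, then some word $w$ of length $k$ is deficient at time $x^-$, in the following sense. In the PATRICIA trie, $w$ is a prefix of at most one string. With $y=x^-m_w$, this has probability $(1+y)e^{-y}$. In the DST, $w$ is unoccupied. By \eqref{eq:fpp} and $m_w/m_v\le p^{|w|-|v|}$ for $v\preceq w$, this has probability at most
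\[
\P(S>y)\le e^{-y}\,\E\exp\Bigl(\sum_{i\ge1}p^iE_i\Bigr)=Ce^{-y}.
\]
At most $k^b=e^{b\ell}$ words have $b$ zeros, and $b\le z_*\rho^{-b}$. Hence
\[
\P(F_n\le k)\le o(1)+C\sum_{b\ge0}\rho^{-b}\ell\exp\bigl(-c\delta_n\rho^{-b}\ell\bigr)\longrightarrow0.
\]

For the upper bound, take $k=\lceil\vartheta_n+\delta_n\rceil$, so that $z^+\le z_*(1-c\delta_n)$. Fix $b\ge1$ with $b\rho^b=z_*$. To each word $w$ of length $k$ with $b$ zeros, associate an event as follows. For the PATRICIA trie, exactly one string with prefix $w$ arrives by time $x^-$, and none arrives in $(x^-,x^+]$. For the DST, $E_w/m_w>x^+$.

These events are independent, and each of them forces $F_n\le k$. For large $n$ we have $x^-m_w\ge1$, so each has probability at least $e^{-x^+m_w}\ge k^{-b(1-c\delta_n)}$. There are $\binom kb\ge ck^b$ events, so their probabilities have a sum tending to infinity. Thus $\P(F_n\le k)\to1$.
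\end{proof}

\section{Asymptotic analysis}\label{sec:analysis}

It remains to evaluate the series \eqref{eq:Lambda} and to draw the consequences of Theorem~\ref{thm:law}.

\subsection{The dominant fragments}

\begin{proof}[Proof of Proposition~\ref{prop:Lambda}]
Write $\lambda_b=k^b\Psi(p^{J_b})/b!$ and $\Delta_b=J_b-J_*$. By \eqref{eq:star} and \eqref{eq:param},
\[
\Delta_b=t+\kappa(b-b_*),\qquad\text{and}\qquad b\ell=aJ_*(J_b-J_0).
\]
Completing the square gives $b\ell-aJ_b^2/2=-aJ_*t-a\Delta_b^2/2$. Hence, by \eqref{eq:Psi},
\begin{equation}\label{eq:term}
\log\lambda_b=-aJ_*t-\frac a2\Delta_b^2-\log b!-\sigma J_b\log J_b-\gamma J_b+O(\log^2J_b).
\end{equation}

If $|\Delta_b|>\frac12\ell^{4/5}$, then for large $k$,
\[
\log\lambda_b\le C\ell^{3/2}+C|\Delta_b|-\frac a2\Delta_b^2\le-\frac a4\Delta_b^2.
\]
The sum of all these terms is therefore at most $\exp(-c\ell^{8/5})$.

If $|\Delta_b|\le\ell^{4/5}$, then $b\sim b_*$ and $J_b\sim J_*$. The definition of $t_k$ is equivalent to
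\[
aJ_*t_k=-b_*\log(b_*/e)-\sigma J_*\log J_*-\gamma J_*.
\]
Stirling's formula and the mean value theorem thus turn \eqref{eq:term} into
\[
\log\lambda_b=aJ_*(t_k-t)-\frac a2\Delta_b^2+O\bigl((|\Delta_b|+|t|+\log\ell)\log\ell\bigr).
\]
There are $O(\ell)$ such terms, and $-a\Delta^2/2+C|\Delta|\log\ell\le C'\log^2\ell$ for all $\Delta$. At least one of them has $|\Delta_b|\le\kappa$. Their sum therefore satisfies \eqref{eq:size}. In particular it is at least $\exp(-C\ell^{3/2})$, so the remaining terms are relatively negligible. This proves \eqref{eq:size}.

Replacing $x$ by $xe^u$ changes each $\Delta_b$ by $O(1/\ell)$. The indices with $|\Delta_b|\le\ell^{4/5}$ therefore carry all but a vanishing fraction of both $\Lambda_k(x)$ and $\Lambda_k(xe^u)$. By \eqref{eq:elastic}, each of the corresponding terms is multiplied by $\exp((1+o(1))uJ_*)$. Since $uJ_*$ is bounded, \eqref{eq:local} follows.
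\end{proof}

\subsection{Concentration and its consequences}

\begin{proof}[Proof of Theorem~\ref{thm:two}]
Let $k=\theta_n+O(1)$ and $x=n$. Then $\ell=\log L+O(L^{-1}\log L)$ and $t=k-L-\ell/(2d)$. Comparing \eqref{eq:theta} with \eqref{eq:star} gives
\[
t-t_k=k-\theta_n+O(L^{-1}\log L).
\]
In particular $t=O(\log\ell)$, so $n$ is in the window, and \eqref{eq:size} becomes
\begin{equation}\label{eq:slope}
\log\Lambda_k(n)=\frac ad(\theta_n-k)\log L+O\bigl((\log\log L)^2\bigr).
\end{equation}
As $\delta_n\log L\sim\sqrt{\log L}$, we see that $\Lambda_k(n)\to\infty$ for $k=\lfloor\theta_n-\delta_n\rfloor$, and $\Lambda_k(n)\to0$ for $k=\lfloor\theta_n+\delta_n\rfloor+1$. The first assertion now follows from Theorem~\ref{thm:law}.

Fix $r\ge1$. By \eqref{eq:quant} and \eqref{eq:slope}, there is a constant $K$ such that
\[
\P(|H_n-\theta_n|>K)=O(L^{-r}).
\]
Hence the range $0\le H_n\le3L+1$ makes a bounded contribution to $\E|H_n-\theta_n|^r$. In both models, $H_n\ge k$ requires two strings with a common prefix of length $k-1$. So, for $k\ge3L+1$,
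\[
\P(H_n\ge k)\le n^2(p^2+q^2)^{k-1}\le p^{k-1-2L}\le p^{(k-1)/3},
\]
and the remaining range contributes $o(1)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:gumbel}]
By Proposition~\ref{prop:Lambda}, $x_k$ is in the window. If $n=\lfloor x_k(1+zd/\ell)\rfloor$, then \eqref{eq:local} gives $\Lambda_k(n)\to e^z$. Since $\{\tau_k>n\}=\{H_n<k\}$, Theorem~\ref{thm:law} yields \eqref{eq:gumbel}.

By Theorem~\ref{thm:two}, $H_n\in\{k_n-1,k_n\}$ with probability tending to one, and $(H_n-k_n)^2$ is uniformly integrable. Theorem~\ref{thm:law} gives $\P(H_n=k_n-1)=\pi_n+o(1)$, which proves \eqref{eq:moments}. Along the integers $n$ chosen above, $\P(H_n<k)\to e^{-e^z}\in(0,1)$. This forces $k_n=k$ eventually, so $\pi_n\to e^{-e^z}$. As $z$ is arbitrary, every point of $[0,1/4]$ is a limit point of the variance.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:LZ}]
The end of each phrase is a stopping time, so the next phrase is read from a fresh string. Hence the first $m$ phrases and the empty word form a DST on $m+1$ strings, jointly in $m$. An incomplete last phrase repeats an earlier one and does not affect $Y_M$.

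The number of phrases in the first $M$ letters, divided by $\mathfrak hM/\log M$, tends to one in probability; see \cite{JS}. Thus, for each $\eta\in(0,1/2)$, the variable $Y_M$ lies between $H_{\lfloor(1-\eta)n\rfloor}$ and $H_{\lceil(1+\eta)n\rceil}$ with probability tending to one. The centrings of these two heights are $\theta_n+O(\eta)$. Take $\eta$ small and apply Theorem~\ref{thm:two}.
\end{proof}

\section*{Use of artificial intelligence}

This paper, including its proofs, was written by an AI system and has not been checked by a human reader.

\appendix
\section{The lower tail of \texorpdfstring{$\Psi$}{Psi}}\label{app}

\begin{proof}[Proof of Lemma~\ref{lem:Psi}]
Put $f(J)=-\log\Psi(p^J)$.

For the PATRICIA trie, use
\[
-\log g(z)=\bigl(\log(1/z)\bigr)_++O\bigl(\min(z,1/z)\bigr).
\]
The errors have a bounded sum along a geometric progression. Since $q=p^{1+\kappa}$,
\[
f(J)=aJ+a\sum_{i\ge1}(J+1+\kappa-i)_++O(1)=\frac a2J^2+a\Bigl(\frac32+\kappa\Bigr)J+O(1),
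\]
which is \eqref{eq:Psi}.

For the DST, put $\varepsilon=p^J$ and $m=\lfloor J+\log_{1/p}J\rfloor$. Then $\varepsilon/(mp^m)$ stays between two positive constants. Writing out the joint density gives, for $y>0$,
\[
\P\Bigl(\sum_{i<m}p^iE_i\le y\Bigr)=V(y)\,\E\exp\Bigl(-\sum_{i<m}p^{-i}U_i\Bigr),
\qquad\text{where}\qquad V(y)=\frac{y^m}{m!\,p^{m(m-1)/2}},
\]
and $(U_i)$ is uniform on the simplex $\{u_i\ge0,\ \sum_iu_i\le y\}$. In particular, $\Psi(\varepsilon)\le V(\varepsilon)$. Since $\E U_i=y/(m+1)$, Jensen's inequality bounds the expectation below by a positive constant whenever $y\le\varepsilon$. Therefore
\[
\Psi(\varepsilon)\ge\P\Bigl(\sum_{i<m}p^iE_i\le\varepsilon(1-1/m)\Bigr)\P\bigl(p^mS\le\varepsilon/m\bigr)\ge cV(\varepsilon).
\]
As $m=J+O(\log J)$, Stirling's formula gives
\[
f(J)=aJm-\frac a2m(m-1)+\log m!+O(1)=\frac a2J^2+J\log J+\Bigl(\frac a2-1\Bigr)J+O(\log^2J).
\]

To prove \eqref{eq:elastic}, we first show that $f$ is convex. For the PATRICIA trie, $s\mapsto\log g(e^s)$ is concave because $z/(e^z-1)$ is decreasing, and this suffices. For the DST, $\log E_i$ has a log-concave density, and the set
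\[
\Bigl\{(v_0,\ldots,v_m,s):\log\sum_{i\le m}p^ie^{v_i}\le s\Bigr\}
\]
is convex. Pr\'ekopa's theorem \cite{Pre} states that marginals of log-concave functions are log-concave. It shows that $s\mapsto\P(\sum_{i\le m}p^iE_i\le e^s)$ is log-concave, and we let $m\to\infty$.

By convexity, for $0<\eta<1$, the one-sided derivatives of $f$ satisfy
\[
\frac{f(J)-f((1-\eta)J)}{\eta J}\le f'(J\pm)\le\frac{f((1+\eta)J)-f(J)}{\eta J}.
\]
Since $f(J)\sim aJ^2/2$ and $\eta$ is arbitrary, $f'(J\pm)\sim aJ$. Thus $f(J)-f(J-u/a)=(1+o(1))uJ$ uniformly for $|u|\le1$, which is \eqref{eq:elastic}.
\end{proof}

\end{document}
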